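\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{The Dean's Problem with Changing Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best compromise in a frustrated system is overturned by small changes
in its interactions. This paper determines the price of keeping up with it.
For the Sherrington-Kirkpatrick model with drifting couplings, it is proved
that the smallest average distance from the ground state energy attainable
without foresight, using $r$ flips per spin per unit time, is $(K+o(1))/r$
for large $r$. The lower bound allows unlimited computation, and a
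polynomial-time procedure matches it. The constant $K$ is given exactly by
a deterministic scheduling problem built from Parisi's order function, and
to within $4.1\%$ by a single integral.
\end{abstract}

\section{Introduction}

Half a century of work on the Sherrington-Kirkpatrick (SK) model \cite{SK}
has produced a detailed picture of what disorder and frustration can do.
There are many nearly optimal states, they are arranged in a hierarchy
\cite{MPSTV} described by Parisi's order function \cite{Parisi}, and they
respond chaotically to perturbations. Sherrington's essay ``Physics and
Complexity'' \cite{DS} presents this picture through the `Dean's problem'
of dividing students between two dormitories according to their mutual
likes and dislikes. The essay is a survey and has no theorem of its own.
One of its central messages is that, because the landscape changes
chaotically, one cannot expect simply to carry a solution along as
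conditions vary. The purpose of the present paper is to turn that message
into an exact law.

Much of the static picture is now rigorous, including the free energy
\cite{Guerra,Talagrand}, the ground state energy \cite{AC}, ultrametricity
\cite{Pan13,AL} and full replica symmetry breaking
\cite{Lopatto,Chen,OAI}. Two further developments bear directly on a Dean
whose students change their minds. The first is disorder chaos
\cite{Chatterjee,CHL,Eldan}: after any fixed amount of drift the good
allocations are nearly orthogonal to the previous ones. The number of
moves needed must therefore diverge as the permitted shortfall from the
optimum tends to zero. The second is Montanari's algorithm
\cite{Montanari,EMS}, which followed work of Subag \cite{Subag} and finds
a nearly optimal allocation efficiently. Running it afresh at regular
intervals gives a shortfall of about $0.191/r$ with $r$ moves per student
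per unit time. There are also methods for following a given state as
parameters vary \cite{KZ,Sellke}, but these do not address the best use of
a limited number of moves. To my knowledge neither the optimal dependence
on $r$ nor its coefficient has been determined.

Here I shall find both. The shortfall cannot decay faster than $1/r$,
however much computing power the Dean has. The coefficient can be made
strictly smaller than that for restarts. To do so one regards an
allocation as built in layers, from the root of the hierarchy to a leaf,
and rebuilds the layers near the leaf more often than those near the root.
No other kind of policy does better.

The plan is as follows. Section 2 defines the problem and states the
result. Section 3 prepares two bounds in terms of martingales. Section 4
establishes the form of ultrametricity that is needed. Section 5 proves
the lower bound on the shortfall and Section 6 constructs a policy which
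attains it. Section 7 estimates the constant and Section 8 concludes.

\section{The Dean's Problem and drift}

Let the preferences $J_{ij}(t)=J_{ji}(t)$, $i<j$, be independent stationary
Ornstein-Uhlenbeck processes with mean zero and
$\E J_{ij}(t)J_{ij}(t')=e^{-|t-t'|}$, and let $J_{ii}=0$. An allocation
$\sigma\in\{\pm1\}^N$ has satisfaction per student\footnote{This is minus
the energy per spin, so it is to be maximised.}
\begin{equation}
e_t(\sigma)=N^{-3/2}\sum_{i<j}J_{ij}(t)\sigma_i\sigma_j .
\end{equation}
At each time this is the SK model, and $\max_\sigma e_t(\sigma)$
concentrates at $e_*\approx0.763$. The overlap of two allocations is
$R(\sigma,\sigma')=\sigma\cdot\sigma'/N$.

A {\it policy} is a right-continuous, piecewise constant process
$\sigma(t)$, $0\le t\le1$, such that $\sigma(t)$ is a function of the
preferences up to time $t$ and of an independent random seed. Its shortfall
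is $\ell(t)=\max_\sigma e_t(\sigma)-e_t(\sigma(t))$. Let $NV$ be the total
number of individual changes of dormitory that it makes, the initial
allocation being free. The quantity of interest is
\begin{equation}
\cL_N(r)=\inf\Big\{\E\int_0^1\ell(t)\,dt\ :\ \E V\le r\Big\}.
\end{equation}

The answer involves the zero-temperature Parisi function $\gamma$, about
which I use the following known facts. By \cite{AC,CHL},
\begin{equation}
e_*=\Phi(0,0)-\frac12\int_0^1s\gamma(s)\,ds,\qquad
\Phi_s+\frac12(\Phi_{xx}+\gamma\Phi_x^2)=0,\quad \Phi(1,x)=|x|,
\label{parisi}
\end{equation}
where $\gamma$ is the unique minimiser of this expression among
non-negative, non-decreasing, integrable functions on $[0,1)$. The function
$\Phi$ is even, convex and 1-Lipschitz in $x$, and its $x$-derivatives are
bounded and continuous for $s$ away from 1. By Theorem 1.3 of Chen's recent
preprint \cite{Chen}, $\gamma$ is continuous and strictly increasing.
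Given a Brownian motion $W$, put
\begin{equation}
dX_s=\gamma(s)M_s\,ds+dW_s,\quad X_0=0,\qquad
M_s=\Phi_x(s,X_s),\quad U_s=\Phi_{xx}(s,X_s).
\label{sde}
\end{equation}
Then $dM=U\,dW$. The optimality condition $\E M_s^2=s$ holds wherever
$\gamma$ increases (\cite{CHL} and Section 3 of \cite{Chen}), so
\begin{equation}
\E M_s^2=s,\qquad \E U_s^2=1\qquad(0\le s<1).
\label{marginal}
\end{equation}

Now consider a purely deterministic problem. There is a continuum of
`layers' $s\in(0,1)$, all new at time zero. A {\it schedule} on $[0,T]$ is
a finite set of pairs $(t_i,q_i)\in(0,T]\times[0,1]$, meaning that at time
$t_i$ all layers $s>q_i$ are rebuilt. Let $a(t,s)$ be the age of layer $s$
at time $t$, that is, the time since it was last new. Define
\begin{equation}
C(T)=\inf_{\rm schedules}\Big\{\sum_i\frac{1-q_i}{2}
+\int_0^T\!\!\int_0^1s\gamma(s)\,a(t,s)\,ds\,dt\Big\},\qquad
\kappa=\lim_{T\to\infty}\frac{C(T)}{T}.
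\label{schedule}
\end{equation}
The limit exists because $C(T)+\frac12$ is subadditive.

\claim{Theorem}{With $K=\kappa^2/4$,
\begin{equation}
\lim_{r\to\infty}\ \liminf_{N\to\infty}\ r\cL_N(r)
=\lim_{r\to\infty}\ \limsup_{N\to\infty}\ r\cL_N(r)=K .
\label{main}
\end{equation}
This value is approached by policies which, for each $r$, use $O(N^2)$
arithmetic operations. Moreover $K$ is strictly smaller than the value
$e_*/4$ given by periodic restarts, and
\begin{equation}
\frac{S^2}{4}\le K\le\frac{1}{2(\ln2)^2}\,\frac{S^2}{4},\qquad
S=\int_0^1\sqrt{s\gamma(s)}\,ds>0.
\label{window}
\end{equation}}

The two terms in eqn (\ref{schedule}) have simple meanings. Rebuilding the
layers above $q$ leaves an overlap $q$ with the old allocation, and so
moves a fraction $(1-q)/2$ of the students. A layer of thickness $ds$ which
is not rebuilt loses value at the rate $s\gamma(s)\,ds$.

\section{Martingale bounds}

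The first tool concerns a single spin. It is a version of the martingale
descriptions of $e_*$ in \cite{EMS,Mourrat}. Let $W$ be a Brownian motion
for a filtration $({\cal F}_s)$, let $\sigma\in[-1,1]$ be a random variable,
put $m_s=\E[\sigma|{\cal F}_s]$, and define
\begin{equation}
\cE(\sigma)=\E\sigma W_1+\frac12\int_0^1\gamma(s)(\E m_s^2-s)\,ds .
\end{equation}

\claim{Lemma 1}{Always $\cE(\sigma)\le e_*$, with equality for
$\sigma=M_1$. If $\cE(\sigma)\to e_*$ along a sequence of such set-ups,
then $\E(\sigma-M_1)^2\to0$.}

{\it Proof.} Put $\tilde X_s=W_s+\int_0^s\gamma m$. Applying It\^o's formula
to $\Phi(s,\tilde X_s)$, and using
$\E\sigma\tilde X_1=\E\sigma W_1+\int\gamma\,\E m^2$, gives
\[
e_*-\cE(\sigma)=\E\big(|\tilde X_1|-\sigma\tilde X_1\big)
+\frac12\int_0^1\gamma(s)\,\E\big(m_s-\Phi_x(s,\tilde X_s)\big)^2ds .
\]
Both terms are non-negative, and both vanish for $\sigma=M_1$. Suppose the
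second tends to zero. On $[0,s]$ with $s<1$ the function $\Phi_x$ is
Lipschitz, so Gronwall's inequality shows that $\tilde X-X\to0$ in $L^2$
and that $\int_0^s\gamma\,\E(m-M)^2\to0$. As $\E(m_s-M_s)^2$ is
non-decreasing, it tends to zero for each $s<1$. Finally
$\E(\sigma-m_s)^2\le1-\E m_s^2\to1-s$ and $\E(M_1-M_s)^2=1-s$; let $s\to1$.
\done

One consequence will be used repeatedly. Write $\chi(s)=\E U_s$. Since
$dU=-\gamma U^2ds+\Phi_{xxx}dW$, eqn (\ref{marginal}) gives
$\chi'=-\gamma$. Also $M_1=\pm1$, and it differs from $\sgn M_s$ with
probability at most $(1-s)/2$. By H\"older's inequality
$\int_s^1\chi=\E(M_1-\sgn M_s)(W_1-W_s)=O((1-s)^{5/4})$, so $\chi(1)=0$.
Defining $A(q)=\int_0^qs\gamma(s)\,ds$, we have
\begin{equation}
\chi(s)=\int_s^1\gamma,\qquad e_*=\E M_1W_1=\int_0^1\chi=A(1).
\label{chi}
\end{equation}

The second tool is Guerra's bound \cite{Guerra} for several constrained
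replicas \cite{Talagrand,Pan18}, rewritten in the same language. Let
$e^\nu$ be finitely many independent copies of $e_0$, let $w^\nu_a\ge0$ be
weights for $a=1,\dots,n$, and let $Q$ be a positive semidefinite
$n\times n$ matrix with unit diagonal. Put
\[
G(Q)=\lim_{\eta\downarrow0}\limsup_{N\to\infty}\ \E\max
\Big\{\sum_{\nu,a}w_a^\nu e^\nu(\sigma^a):
|R(\sigma^a,\sigma^b)-Q_{ab}|\le\eta\ \mbox{for all }a,b\Big\}.
\]
The maximum concentrates about its mean. Hence $G(Q)\ge g$ whenever, for
every $\eta$, it exceeds $g-\eta$ with a probability not tending to zero.

For each $\nu$ choose a Lipschitz path $Q^\nu(\tau)$, $0\le\tau\le\tau_1$,
from $0$ to $Q$ with positive semidefinite increments, and set
$D_{ab}(\tau)=\sum_\nu w_a^\nu w_b^\nu Q_{ab}^\nu(\tau)$. Choose also a
non-decreasing integrable function $x(\tau)\ge0$ and a matrix $\lambda$.

\claim{Lemma 2}{For every $\zeta>0$ there are a filtration, a continuous
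Gaussian martingale $B$ with covariation $D$, and a random
$\sigma\in\{\pm1\}^n$ such that, with $m(\tau)=\E[\sigma|{\cal F}_\tau]$,
\begin{align}
G(Q)\le\ &\zeta+\E\,\sigma\cdot B(\tau_1)
+\sum_{a,b}\lambda_{ab}(\E\sigma_a\sigma_b-Q_{ab})\nonumber\\
&+\frac12\sum_{\nu,a,b}w_a^\nu w_b^\nu
\int x\,(\E m_am_b-Q^\nu_{ab})\,dQ^\nu_{ab}.
\label{guerra}
\end{align}
For fixed $x$, $\zeta$ and Lipschitz bound, the numbers
$\E m_a(\tau)\sigma_b$ and $\E\sigma_a\sigma_b$ can be taken continuous in
the paths and in $\lambda$.}

{\it Proof.} At an arbitrarily small cost, take $x$ to be a step function,
equal to $x_j$ on the $j$th interval, with $0<x_1<x_2<\dots<\beta$ and
$\beta$ large. Take a Ruelle cascade with parameters $x_j/\beta$. Give its
leaves independent Gaussian fields $Z_1,\dots,Z_N\in\mathbb R^n$ and $Y$.
For two leaves separating at $\tau$, let each $Z_i$ have covariance
$D(\tau)$ and let $Y$ have covariance
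$\frac12\sum w_a^\nu w_b^\nu Q^\nu_{ab}(\tau)^2$. Consider the constrained
free energy $(\beta N)^{-1}\E\ln\sum\exp(\beta H_u)$, with the cascade
weights, where
\[
H_u=\sqrt u\,\Big(N\sum w^\nu_ae^\nu(\sigma^a)+\sqrt N\,Y\Big)
+\sqrt{1-u}\,\sum_{i,a}Z_{i,a}\sigma_i^a .
\]
By Gaussian integration by parts its $u$-derivative is $O(\eta^2)$ minus an
average of
$\frac\beta4\sum w_a^\nu w_b^\nu(R(\sigma^a,\sigma'^b)-Q^\nu_{ab}(\tau))^2
\ge0$. At $u=0$ replace the constraint by the multiplier $\lambda$. The
usual cascade calculation \cite{Pan18} gives
\[
G(Q)\le\Psi(0,0)-\sum\lambda_{ab}Q_{ab}
-\frac12\sum w_a^\nu w_b^\nu\int x\,Q^\nu_{ab}\,dQ^\nu_{ab}.
\]
Here $\Psi(\tau_1,y)=\beta^{-1}\ln\sum_\sigma
e^{\beta(\sigma\cdot y+\sigma^T\lambda\sigma)}$, and on the $j$th interval
$e^{x_j\Psi}$ solves the backward heat equation with covariance $dD$.

Let $d\xi=x\,dD\,\nabla\Psi(\tau,\xi)+dB$ with $\xi(0)=0$, and draw $\sigma$
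from the weights in $\Psi(\tau_1,\xi(\tau_1))$. Then
$m=\nabla\Psi(\tau,\xi)$, and
\[
\E\Psi(\tau_1,\xi)=\Psi(0,0)+\frac12\int x\,\E\,m^TdD\,m,\qquad
\E\,\sigma\cdot\xi=\E\,\sigma\cdot B+\int x\,\E\,m^TdD\,m .
\]
Since $\E\Psi(\tau_1,\xi)\le\E(\sigma\cdot\xi+\sigma^T\lambda\sigma)
+n\ln2/\beta$, eqn (\ref{guerra}) follows. By Girsanov's theorem the law of
$\xi$ is that of $B$ weighted by $\exp\sum_jx_j\Delta_j\Psi$, where
$\Delta_j\Psi$ is the increment of $\Psi(\tau,B(\tau))$ over the $j$th
interval. The stated moments are thus finite-dimensional Gaussian integrals,
continuous in the data. \done

Each $B_a$, suitably normalised, is a Brownian motion when its variance is
used as the clock. Below, $\cE(\sigma_a)$ always refers to that clock.

\section{Ultrametricity}

A Dean might hope to replace an old layer by a succession of small changes.
Ultrametricity forbids this. The theorems of \cite{Pan13,AL} concern typical
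samples from the Gibbs measure, whereas a policy may select atypical
allocations, so a version valid for all nearly optimal ones is required.

\claim{Lemma 3}{For every $\eta>0$ there is $\eps_1>0$ such that, with
probability tending to one, every triple with $e_0(\sigma^a)\ge e_*-\eps_1$
satisfies
\[
|R(\sigma^1,\sigma^2)|\ge
\min\big(|R(\sigma^1,\sigma^3)|,|R(\sigma^2,\sigma^3)|\big)-\eta .
\]}

The idea is to give the third replica a small weight, in the spirit of the
Franz-Parisi potential \cite{FP}, and to show that it can follow only one
of the two branches leading to the others.

{\it Proof.} Suppose not. By compactness there is a matrix $Q$ approached
by arbitrarily good triples with probability not tending to zero. After
reversing $\sigma^2$ if necessary, it has
\begin{equation}
0\le b:=Q_{12}<\min(|Q_{13}|,|Q_{23}|).
\label{bad}
\end{equation}
Flip each spin of $\sigma^3$ independently with a small probability
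$\rho/2$. This multiplies its satisfaction by $(1-\rho)^2$ and changes
$Q_{a3}$ to $b_a=(1-\rho)Q_{a3}$ for $a=1,2$. For the new matrix $Q^\rho$,
with weights $(1,1,\eps)$,
\begin{equation}
G(Q^\rho)\ge2e_*+\eps(1-\rho)^2e_* .
\label{triple}
\end{equation}

{\it The path.} Let $h=(1-b)/n$ with $n$ large. Let $\mathbb Y$ be the tree
consisting of a trunk $[0,b]$ and two branches, each a copy of $(b,1-h]$.
Call the coordinate $s$ the level, and let $\mathbb Y_a$ be the trunk
together with branch $a$. Divide the trunk into $n$ equal cells and each
branch into $n-1$. Let $\cK$ be the compact convex set of functions $c$ on
$\mathbb Y$, constant on cells, with
\[
\|c\|_2\le1,\qquad \int_{\mathbb Y_a}c=b_a\quad(a=1,2).
\]
The Gram matrix of the indicators of $\mathbb Y_1,\mathbb Y_2$ tends to the
invertible matrix $(Q_{aa'})_{a,a'\le2}$ as $h\to0$. Since $Q$ is positive
semidefinite, for small $h$ some combination $c^0$ of these indicators lies
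in $\cK$ and has $\|c^0\|_2\le1-\rho/2$.

For $c\in\cK$ let $u_a(s)$ be the integral of $c$ over $\mathbb Y_a$ up to
level $s$, and $v(s)$ that of $c^2$ over all of $\mathbb Y$ up to level $s$.
In a first stage, $0\le s\le1-h$, take
\[
Q_{11}=Q_{22}=s,\quad Q_{12}=\min(s,b),\quad Q_{a3}=u_a(s),\quad
Q_{33}=v(s),
\]
with $x=\gamma(s)/2$ on the trunk and $x=\gamma(s)$ beyond it. The
derivative of this path is the tensor square of $(1,1,c)$ on the trunk.
Beyond it, it is the sum of those of $(1,0,c_1)$ and $(0,1,c_2)$, where
$c_a$ is the value on branch $a$. Put $v_1=v(1-h)\ge b_1^2>0$.

In a second stage only the diagonal grows. Let $s$ run from $1-h$ to 1 with
$x=\gamma(s)$, and let $t$ run from $b_1^2$ to 1 with $x=\gamma(t)/\eps$,
the two being interleaved in order of increasing $x$. Set
$Q_{11}=Q_{22}=s$ and $Q_{33}=\max(v_1,t)$. For small $\eps$ the whole
function $x$ is non-decreasing, and it does not depend on $c$.

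Apply Lemma 2 with $\zeta=\eps^2$ and multipliers $\eps\lambda_a$ on the
entries $(a,3)$, where $|\lambda_a|\le1/h$. The fields $W^1=B_1$ and
$W^2=B_2$ agree on the trunk and have independent increments afterwards.
They form a Brownian motion $W$ on $\mathbb Y$, and in the first stage
$B_3=\eps\int c\,dW$. Let $W^3$ be $B_3/\eps$ in its own clock, and let
$X^a,M^a,U^a$ be the processes (\ref{sde}) driven by $W^a$.

{\it Self-consistency.} Put $\hat u_a(s)=\E m_a(s)\sigma_3$ and
$d_a=\E\sigma_a\sigma_3-b_a$. Let $\hat c$ be the difference quotient of
$\hat u_a$ on each cell of $\mathbb Y_a$, using $a=1$ on the trunk. Let
$\tilde c$ be $\hat c$ delayed by one cell within each of the three
segments of $\mathbb Y$, and zero on the first cell of each. Map
$(c,\lambda)$ to the orthogonal projection of $(\tilde c,\lambda-d)$ on
$\cK\times[-1/h,1/h]^2$. This map is continuous, so it has a fixed point by
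Brouwer's theorem. There $\lambda\cdot d=-|d|_1/h$.

On the trunk use $(m_1+m_2)^2\le2(m_1^2+m_2^2)$. At the fixed point, eqns
(\ref{guerra}) and (\ref{triple}) then give
\begin{equation}
2e_*+\eps(1-\rho)^2e_*\le\cE(\sigma_1)+\cE(\sigma_2)
+\eps\Big\{\cE(\sigma_3)-I+I'-\frac{|d|_1}{h}\Big\}+O_h(\eps^2),
\label{master}
\end{equation}
where
\[
I=\frac12\int_0^{1-h}\gamma(v)(\E m_3^2-v)\,dv(s),\qquad
I'=\sum_{a=1,2}\int_0^{1-h}x\,(\hat u_a-u_a)\,du_a(s).
\]
Let $\Gamma^2=\int_0^{1-h}\gamma^2$. As $\gamma$ is monotone and integrable,
$\Gamma^2\le\gamma(1-h)\int\gamma=o(1/h)$. We have $|I|\le\int\gamma$ and
$|I'|\le\Gamma\sum_a\sup|\hat u_a-u_a|\le4\Gamma$. Since every $\cE$ is at
most $e_*$, eqn (\ref{master}) yields, for small $\eps$,
\[
|d|_1=O(\sqrt h),\qquad \cE(\sigma_a)\ge e_*-O_h(\eps)\quad(a=1,2).
\]
By Lemma 1, $\sigma_a-M^a_1\to0$ in $L^2$ as $\eps\to0$. Taking $\eps$ small
enough for the given $h$, we may therefore replace $m_a$ by $M^a$ in the
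definitions of $\hat u_a,\hat c,\tilde c$. This changes $I'$ and the fixed
point equation for $c$ by at most $\sqrt h$.

The increments of $M$ over distinct cells of $\mathbb Y$ are orthogonal,
with variances equal to the cell lengths. Now $\hat c$ is the array of
regression coefficients of $\sigma_3$ on these increments. Bessel's
inequality at the last grid point before $s$ gives, thanks to the delay,
\begin{equation}
\int_{{\rm level}\,\le\,s}\tilde c^{\,2}\le\E m_3(s)^2\le1 .
\label{bessel}
\end{equation}
Also $|\hat u_a(s)-\hat u_a(s')|\le|s-s'|^{1/2}$. Hence the integral of
$\tilde c$ along $\mathbb Y_a$ up to level $s$ is $\hat u_a(s)+O(\sqrt h)$,
and its total is $b_a+O(\sqrt h)$. Correcting the two linear constraints and
then mixing with $c^0$ shows that $\tilde c$ is within $O_\rho(\sqrt h)$ of
$\cK$. Thus $\|c-\tilde c\|_2=O_\rho(\sqrt h)$.

It follows that $I'=O_\rho(\Gamma\sqrt h)\to0$ and, by eqn (\ref{bessel}),
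that $I\ge-O_\rho(\sqrt h)$. Choose a sequence with $\rho\to0$, with $h$
sufficiently small given $\rho$, and with $\eps$ sufficiently small given
both. Along it eqn (\ref{master}) gives $\cE(\sigma_3)\to e_*$, so that
$\sigma_3-M_1^3\to0$ in $L^2$.

{\it Only one branch.} Conditioning gives $m_3(1-h)-M^3_{v_1}\to0$. Thus
$\E m_3(1-h)^2=v_1+o(1)\le\|\hat c\|_2^2+o(1)$, and Bessel's inequality is
asymptotically an equality. This means that
$M^3_{v_1}-\int_{\mathbb Y}\hat c\,dM\to0$ in $L^2$. By It\^o's isometry,
writing $U_s$ for $U^a_s$ on $\mathbb Y_a$,
\[
\int_{\mathbb Y}\E\big(c\,U^3_{v(s)}-\hat c\,U_s\big)^2\to0 .
\]
Both $U$'s are non-negative with unit second moment. So
$\|\,|c|-|\hat c|\,\|_2\to0$, and then
\begin{equation}
\int_{\mathbb Y}c^2\,\E\big(U^3_{v(s)}-U_s\big)^2\to0 .
\label{rigid}
\end{equation}
In particular $\int(\chi(v(s))-\chi(s))^2dv(s)\to0$. As $\chi$ is continuous
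and strictly decreasing, the inverse of $v$ approaches the identity in
measure on $[0,v_1]$. Along a subsequence, therefore, $v_1\to\bar v$ and
$v(s)\to\min(s,\bar v)$ uniformly.

Let $\mu_a$ be a weak limit of $c^2ds$ on branch $a$. Then $\mu_1+\mu_2$ is
Lebesgue measure on $(b,\bar v)$. The trunk contributes at most
$\sqrt{b\,v(b)}\le b+o(1)$ to $|b_a|$, so by eqn (\ref{bad}) neither $\mu_a$
vanishes. An interval being connected, their supports share a point
$s\in(b,\bar v)$. Eqn (\ref{rigid}) and the $L^2$-continuity of $U$ now give
$U^3_s-U^a_s\to0$ for both $a$. Hence $U^1_s=U^2_s$ almost surely.

But $(X^1_s,X^2_s)$ has a positive density on the plane, because $s>b$. So
$\Phi_{xx}(s,\cdot)$ is constant, and it is zero since $\Phi_x$ is bounded.
This contradicts $\E U_s^2=1$. \done

\section{Aging}

The next step is to show that a policy pays for every layer it leaves in
place. The method is to run it on a tree of possible futures. Trees of
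correlated Hamiltonians were used by Huang and Sellke \cite{HS} to limit
Lipschitz algorithms. Ramsey arguments and resampled futures were used for
related purposes in \cite{GK,GKPX}. Here no regularity of the policy is
assumed.

Fix an integer $d\ge1$ and $\Delta,\eta>0$. For a small time scale $\delta$
put $t_i=t_0+i\delta\Delta$ and
\[
\rho_i=|R(\sigma(t_{i-1}),\sigma(t_i))|,\qquad
p_i=\min_{i<l\le d}\rho_l\quad(0\le i<d).
\]

\claim{Lemma 4}{There are $\eps_0,\delta_0>0$, depending only on
$d,\Delta,\eta$, with the following property. For $\delta<\delta_0$, any
$t_0\in[0,1-d\delta\Delta]$ and any sequence of policies, the event
\begin{equation}
\max_{0\le i\le d}\ell(t_i)\le\eps_0,\qquad
\ell(t_d)<\delta\Big\{\Delta\sum_{i<d}A(p_i)-\eta\Big\}
\label{event}
\end{equation}
has probability tending to zero as $N\to\infty$.}

{\it Proof.} Suppose not, and let $\eta_1$ be small. Along a subsequence,
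with probability at least some $\pi>0$, the event (\ref{event}) holds and
each $\rho_l$ lies in a fixed interval $[\bar\rho_l,\bar\rho_l+\eta_1]$. Call
such a history {\it marked}. Define $\bar p_i$ from the $\bar\rho_l$ as
above, and extend $A$ by constants outside $[0,1]$. A marked history has
\[
\ell(t_d)<\bar\ell:=\delta\Big\{\Delta\sum_{i<d}A(\bar p_i+\eta_1)-\eta\Big\}.
\]

{\it A tree of futures.} Take a $k'$-ary tree of depth $d$. Its root carries
the seed and the history up to $t_0$. The children of a node at depth $i-1$
carry conditionally independent continuations up to $t_i$. The policy has no
foresight, so it assigns one allocation to each node. With probability at
least $\pi/2$, a fraction at least $\pi/2$ of the leaves are marked.

Two combinatorial facts are needed, in which `subtree' means a complete
subtree of full depth. First, any set containing a fraction $f$ of the leaves
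contains the leaves of a $\lfloor fk'/2^d\rfloor$-ary subtree. Indeed, at
least a fraction $f/2$ of the root's children have density at least $f/2$
below them, and one proceeds by induction.

Secondly, if pairs of leaves are given finitely many colours and the arity
is large enough, there is a $k$-ary subtree on which the colour depends only
on the depth of the last common ancestor. To see this, take two children of
the root and a subtree of moderate size below the first. Colour each leaf
below the second by its list of colours with that subtree. The first fact,
applied below the second child and then below the first, gives subtrees
between which all pairs have one colour. Repeat this for every pair in a
large finite set of children, and apply induction on the depth below each.
Then select $k$ of them by the pigeonhole principle and Ramsey's theorem.

Colour pairs of marked leaves by their overlap, rounded to within $1/k$.
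There are finitely many colour patterns and subtrees, and on each fixed
$k$-ary subtree the disorder has the same law. Letting $k\to\infty$ and
taking a limit point of the patterns produces numbers $q_0,\dots,q_{d-1}$
with the following property. For every $k$ and every precision, with
probability not tending to zero, all leaves of the $k$-ary tree are marked
and two leaves whose last common ancestor has depth $i$ have overlap $q_i$
to that precision. Call this overlap matrix $Q$. It is positive semidefinite
for all $k$, which forces
\[
q_{-1}:=0\le q_0\le\dots\le q_{d-1}\le q_d:=1 .
\]

With probability tending to one,
$\|J(t_i)-J(t_0)\|=O(\sqrt{N\delta})$ at all nodes. All the allocations in a
marked tree are then within $\eps_0+O(\sqrt\delta)$ of optimal for the single
function $e_{t_0}$. Two leaves branching at depth $i$ are joined by a chain
of at most $2d$ steps, each with absolute overlap at least $\bar p_i$. For
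small $\eps_0$ and $\delta_0$, repeated use of Lemma 3 gives
\begin{equation}
q_i\ge\bar p_i-\eta_1 .
\label{chain}
\end{equation}

{\it The value of the tree.} At a leaf,
$e_{t_d}=\sum_{i=0}^d\sqrt{\alpha_i}\,e^{\nu_i}$, where $\nu_i$ is its
ancestor at depth $i$, the $e^\nu$ are independent copies of $e_0$, and
\[
\alpha_0=e^{-2d\delta\Delta},\qquad
\alpha_i=e^{-2(d-i)\delta\Delta}(1-e^{-2\delta\Delta})\quad(i\ge1).
\]
Averaging over leaves corresponds to weights $w_a^\nu=\sqrt{\alpha_i}\,k^{-d}$
for leaves $a$ below a node $\nu$ of depth $i$, and zero otherwise. With
these weights $G(Q)\ge e_*-\bar\ell$ for every $k$.

For an upper bound fix a large $P$. Put $\phi_i(s)=\min(s/q_{i-1},1)^P$, or
$\phi_i\equiv1$ if $q_{i-1}=0$. In Lemma 2 take $\lambda=0$ and
\[
Q^\nu_{ab}(s)=\phi_i(s)\min(Q_{ab},s),\qquad 0\le s\le1,
\]
for nodes of depth $i$. The field $k^dB_a$ of each leaf has variance
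$y(s)=s\sum_i\alpha_i\phi_i(s)$. Choose
\[
x(s)=\frac{k^j\,\gamma(y(s))\,y'(s)}{\alpha_0+\dots+\alpha_j}
\qquad(q_{j-1}<s<q_j).
\]
On each such interval $y$ is convex, and always $\alpha_0\le y'\le P+1$.
Hence $x$ is non-decreasing for large $k$, and it is integrable.

For $q_{j-1}<s<q_j$, the entries $\min(Q_{ab},s)$ still growing are those
within the clusters of leaves below a common node of depth $j$. Also
$\phi_i(s)=1$ for $i\le j$. Write $\bar m$ for the mean of $m_a$ over a
cluster. The nodes of depth at most $j$ contribute to the last term of eqn
(\ref{guerra}) the average over clusters of
$\frac12\gamma(y)(\E\bar m^2-s)\,dy$. This is at most the average over
leaves of $\frac12\gamma(y)(\E m_a^2-s)\,dy$. The $k^i$ nodes of a depth
$i>j$ each have $\sum_{a,b}w_a^\nu w_b^\nu\le k^{-2i}$, so together they
contribute $O(1/k)$. Applying Lemma 1 to each leaf,
\[
G(Q)\le e_*-\frac12\int\gamma(y)\,(s-y)\,dy+O(1/k).
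\]
Since $y\le s\le y/\alpha_0$, we have
$s-y\ge y\sum_i\alpha_i(1-\phi_i(y/\alpha_0))$. Let $k\to\infty$ and then
$P\to\infty$. Using eqn (\ref{chain}),
\[
\bar\ell\ge\frac12\sum_{i=1}^d\alpha_iA(\alpha_0q_{i-1})
\ge\delta\Big\{\Delta\sum_{i<d}A(\bar p_i-\eta_1)-o(1)\Big\},
\]
where $o(1)\to0$ as $\delta\to0$, uniformly in the $\bar p_i$. Because $A$ is
uniformly continuous, this contradicts the definition of $\bar\ell$ when
$\eta_1$ and $\delta_0$ are small. \done

The lower bound in eqn (\ref{main}) now follows by reading a schedule off
the policy. Fix $T$ and $n$, put $\Delta=T/n$, and consider the schedule
$(i\Delta,\rho_i)$, $1\le i<n$. At time $d\Delta$ its ages are
$a(d\Delta,s)=\Delta\,\#\{i<d:p_i\ge s\}$, so that
\[
\int_0^1s\gamma(s)\,a(d\Delta,s)\,ds=\Delta\sum_{i<d}A(p_i).
\]
Between grid times the ages grow by at most $\Delta$. Apply Lemma 4 for
$d=1,\dots,n-1$. For small $\delta$, with probability tending to one,
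\begin{equation}
\sum_{i=1}^{n-1}\frac{1-\rho_i}{2}+\frac\Delta\delta\sum_{d=0}^{n-1}\ell(t_d)
\ \ge\ C(T)-T(\eta+e_*\Delta).
\end{equation}
This holds also when some $\ell(t_d)$ exceeds $\eps_0$, since the second sum
alone is then large enough. The first sum is at most the number of moves per
student in $(t_0,t_0+\delta T]$. Take expectations, integrate over
$t_0\in[0,1-\delta T]$ and use Fatou's lemma. The result is
\[
\delta r+\frac1\delta\liminf_{N\to\infty}\cL_N(r)\ \ge\
(1-\delta T)\Big\{\frac{C(T)}{T}-\eta-e_*\Delta\Big\}.
\]
Choose $\delta=\kappa/2r$, noting that $\kappa>0$ by Section 7. Let
$r\to\infty$, then $\eta,\Delta\to0$, and finally $T\to\infty$. This gives
$\liminf_r\liminf_Nr\cL_N(r)\ge\kappa^2/4$.

\section{Rebuilding}

It remains to turn a schedule into a policy. The construction modifies the
incremental message passing of \cite{Montanari,EMS} so that different layers
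read the preferences at different times.

I use the state evolution theorem for several independent Gaussian matrices
\cite{GB,Yang}.\footnote{The matrices $J(\vartheta)$ at finitely many times
are linear combinations of independent symmetric Gaussian matrices. Their
vanishing diagonals do not affect the limit.} Fix finitely many times
$\vartheta_l$. Let the vector $f_l$ be a smooth Lipschitz function, applied
coordinatewise, of independent standard Gaussian seed vectors and of
$z_1,\dots,z_{l-1}$. Define its {\it field at time $\vartheta_l$} by
\[
z_l=\frac{J(\vartheta_l)f_l}{\sqrt N}-\sum_{j<l}
e^{-|\vartheta_l-\vartheta_j|}\,
\E\Big[\frac{\partial f_l}{\partial z_j}\Big]f_j .
\]
Then the joint empirical law of the coordinates converges in probability,
together with second moments. In the limit the $z_l$ are centred jointly
Gaussian variables, independent of the seeds, and
\begin{equation}
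\E z_lz_j=e^{-|\vartheta_l-\vartheta_j|}\,\E f_lf_j,\qquad
e_{\vartheta_l}(f_l)\to\E f_lz_l .
\label{se}
\end{equation}
Expectations here refer to the limiting variables. The second relation
follows from the first by Gaussian integration by parts.

{\it One run.} Let $h=1/n$ and let $w_1,\dots,w_n$ be the normalised
increments of $W$ over intervals of length $h$. Choose an odd smooth
Lipschitz function $F(w_1,\dots,w_n)$, with values in $[-1,1]$, such that
$\E(F-M_1)^2\to0$ as $n\to\infty$. Put $F_l=\E[F|w_1,\dots,w_l]$ and
$s_l=\E F_l^2$. A small perturbation of $F$ makes $s_l$ strictly increasing
from $s_0=0$. Orthogonality of martingale increments and Bessel's inequality
give
\begin{equation}
\sum_l\big(\sqrt{s_l-s_{l-1}}-\sqrt h\big)^2\to0,\qquad
\sum_l\big(\E Fw_l-\sqrt h\,\chi(lh)\big)^2\to0 .
\label{approx}
\end{equation}

Let $\vartheta(s)\le t$ be a non-decreasing Lipschitz function, the time at
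which layer $s$ reads the preferences, and put $\vartheta_l=\vartheta(lh)$.
Start with a seed vector $w_1$ and $z_0=0$. Given the vectors
$w_1,\dots,w_l$, let $z_l$ be the field of $F_l$ at time $\vartheta_l$ and set
\begin{equation}
w_{l+1}=\frac{e^{\vartheta_l}z_l-e^{\vartheta_{l-1}}z_{l-1}}
{(e^{2\vartheta_l}s_l-e^{2\vartheta_{l-1}}s_{l-1})^{1/2}} .
\label{run}
\end{equation}
The output is $\sgn F$. By induction and eqn (\ref{se}), the variables
$e^{\vartheta_l}z_l$ have covariance $e^{2\vartheta_j}s_j$ for $j\le l$. So the
$w_l$ are indeed independent standard Gaussians in the limit.

Let $z_n$ be the field of $F$ at time $t$, and put
$y_l=e^{-2(t-\vartheta_l)}s_l$. Eqn (\ref{se}) gives
$\E w_{l+1}z_n=\sqrt{y_l-y_{l-1}}$ and $\E w_1z_n=0$. Therefore
\[
e_t(F)\to\sum_{l=1}^{n-1}\E[Fw_{l+1}]\sqrt{y_l-y_{l-1}} .
\]
Rounding $F$ to its sign changes this by $O(\sqrt{1-\E F^2})$, since
$\|J(t)\|=O(\sqrt N)$. By eqn (\ref{approx}), the satisfaction of the output
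tends, as $N\to\infty$ and then $n\to\infty$, to
\begin{equation}
\int_0^1\chi(s)\sqrt{y'(s)}\,ds,\qquad y(s)=s\,e^{-2(t-\vartheta(s))}.
\end{equation}
If $t-\vartheta$ and $\vartheta'$ are $O(\delta)$ then $y'=1+O(\delta)$.
Expanding the root, integrating by parts and using eqn (\ref{chi}), this
becomes
\begin{equation}
e_*+\frac12\int_0^1\gamma\,(y-s)\,ds+O(\delta^2)
=e_*-\int_0^1s\gamma(s)\,(t-\vartheta(s))\,ds+O(\delta^2).
\label{loss}
\end{equation}

{\it The policy.} Fix a schedule on $[0,T]$ of cost at most $C(T)+\frac12$,
with distinct times and all $q_i<1$. Stretch it over the real interval
$[0,\delta T]$. At time $t$ let $\theta(s)$ be the last time at which layer
$s$ was new, with $\theta(s)=0$ for $s\le0$. Smooth it from below over a
small width $\omega$,
\[
\vartheta(s)=\frac1\omega\int_{s-\omega}^s\theta(s')\,ds' .
\]
The policy holds the output of the run with this $\vartheta$, always using
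the same seed, and chooses its overall sign to minimise the number of moves.
It uses no future information and changes only at the scheduled times. Each
change requires a number of matrix-vector products independent of $N$.

For fixed $\omega$, eqn (\ref{loss}) applies. As $\omega\to0$,
$(t-\vartheta(s))/\delta$ tends boundedly to $a(t/\delta,s)$ for almost every
$s$. The expected shortfall integrated over the period is thus
$\delta^2(L+o(1))$, where $L$ is the double integral in eqn
(\ref{schedule}).\footnote{The limits are taken in the order $N\to\infty$,
$n\to\infty$, $\delta\to0$, $\omega\to0$. Convergence in probability gives
convergence of expectations, because $\ell(t)\le\|J(t)\|/\sqrt N$.}

To count moves, consider the outputs $\sigma,\sigma'$ before and after a
rebuilding $(t_i,q_i)$. The function $\vartheta$ is unchanged on $[0,q_i]$,
so the two runs agree up to step $j=\lfloor q_i/h\rfloor$. Introduce, only
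for the proof, a third run which also agrees with them up to step $j$. It
takes a fresh seed for $w''_{j+1}$ and thereafter always reads at time
$\vartheta_j$.

For $l>j$, $w''_{l+1}$ is then proportional to the field of
$F''_l-F''_{l-1}$. Suppose $w''_{j+1},\dots,w''_l$ are independent of the
first two runs. Averaging over $w''_l$ shows that this difference is
orthogonal to all their $F$'s, so by eqn (\ref{se}) $w''_{l+1}$ is
independent of them too. Consequently
\[
\E F''F=\E F''F'=s_j\to q_i .
\]
The satisfaction of the third run is given by the previous calculation with
one negligible term omitted. All three outputs are therefore within
$O(\delta)$ of optimal at the time of the change. Lemma 3 gives
$|R(\sigma,\sigma')|\ge q_i-o(1)$, and the change costs at most
$(1-q_i)/2+o(1)$ moves per student.

Repeat this policy periodically. Starting a new period costs at most
$\frac12$ move per student. With $V_0=\frac12+\sum_i(1-q_i)/2$ we obtain
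\[
\E V\le\frac{V_0+o(1)}{\delta T},\qquad
\E\int_0^1\ell\,dt\le\frac{\delta\,(L+o(1))}{T}.
\]
For large $r$ the budget is met by $\delta=(1+\eta)V_0/rT$, with any fixed
$\eta>0$. Hence
\[
\limsup_{r\to\infty}\limsup_{N\to\infty}r\cL_N(r)\le\frac{V_0L}{T^2}
\le\Big(\frac{V_0+L}{2T}\Big)^2\le\Big(\frac{C(T)+1}{2T}\Big)^2 .
\]
Letting $T\to\infty$ completes the proof of eqn (\ref{main}).

\section{Magnitudes}

The problem (\ref{schedule}) is a continuum version of lot sizing for a
serial production line, a classical topic in operations research. The
estimates (\ref{window}) follow from Roundy's power-of-two method
\cite{Roundy}, in the randomised form of Teo and Bertsimas \cite{TB}.

The cost is an integral over layers. A layer $s$ which is rebuilt $n$ times
contributes at least
\[
\frac n2+\frac{s\gamma(s)\,T^2}{2(n+1)}\ \ge\ T\sqrt{s\gamma(s)}-\frac12 ,
\]
so $\kappa\ge S$. Taken alone, layer $s$ would best be rebuilt with period
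$p_*(s)=(s\gamma(s))^{-1/2}$. These periods are incompatible, because
rebuilding one layer entails rebuilding all those above it.

Round $p_*(s)$ to the nearest element $p(s)$ of $\{2^{j+u}:j\in\mathbb Z\}$ on
a logarithmic scale. As $p_*$ is decreasing, the multiples of the rounded
periods are properly nested and define a schedule.\footnote{To keep it
finite, use $p(1-\eta)$ for all $s>1-\eta$. The additional cost per unit time
is $O(\eta\sqrt{\gamma(1-\eta)}+\int_{1-\eta}^1\gamma)$, which vanishes with
$\eta$.} Its cost per unit time in layer $s$ is at most
\[
\frac{1}{2p}+\frac{s\gamma\,p}{2}=\sqrt{s\gamma}\,\cosh\ln(p/p_*).
\]
For $u$ uniform on $[0,1]$, $\log_2(p/p_*)$ is uniform on
$[-\frac12,\frac12]$ and the hyperbolic cosine has mean $1/(\sqrt2\ln2)$.
Thus $\kappa\le S/(\sqrt2\ln2)$. This proves eqn (\ref{window}), whose two
sides differ by a factor less than $1.041$.

Restarting with period $\delta$ uses $1/2\delta$ moves per student per unit
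time. By eqn (\ref{chi}) its mean shortfall is $e_*\delta/2$ to leading
order, so its coefficient is $e_*/4\approx0.191$. Now add, halfway through
each period, a rebuilding of the layers above $q$. The coefficient becomes
\[
\frac{2-q}{4}\Big(e_*-\frac12\int_q^1s\gamma(s)\,ds\Big).
\]
This is less than $e_*/4$ for $q$ near 1, provided that $\gamma$ is
unbounded. If $\gamma$ were bounded, $X_s$ would have a density bounded
below on $[-1,1]$ as $s\to1$. Since $\int_{-\eta}^{\eta}\Phi_{xx}\,dx\to2$
for every $\eta>0$, the Cauchy-Schwarz inequality would give
$\E U_s^2\to\infty$, contrary to eqn (\ref{marginal}). So $K<e_*/4$, and the
proof of the Theorem is complete.

\section{Conclusions}

A Dean who wishes to stay within $\eps$ of the best compromise, on average,
must move each student about $K/\eps$ times during one correlation time of
the preferences, and this is enough. Reusing earlier allocations improves on
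starting again, but only by a constant factor. The Parisi function acquires
a dynamical meaning in the process. The rate at which layer $s$ goes out of
date is $s\gamma(s)$, and a nearly optimal Dean rebuilds it with a frequency
proportional to $\sqrt{s\gamma(s)}$, rounded to a power of two.

The result concerns large budgets, with $N\to\infty$ taken first, and the
curve at finite $r$ remains open. The proof relies on the full support of
the SK order function, both to exclude slow escapes from old layers and to
build new ones. Models with gaps in their overlaps, such as the $p$-spin
glass, would need further arguments. So would a Dean with foreknowledge, or
a College in which the students themselves arrive and leave, as in the
networks under churn mentioned in \cite{DS}.

\begin{thebibliography}{99}
\bibitem{SK} D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. {\bf 35},
1792 (1975).
\bibitem{MPSTV} M. M\'ezard, G. Parisi, N. Sourlas, G. Toulouse and
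M. Virasoro, Phys. Rev. Lett. {\bf 52}, 1156 (1984).
\bibitem{Parisi} G. Parisi, Phys. Rev. Lett. {\bf 43}, 1754 (1979).
\bibitem{DS} D. Sherrington, Physics and Complexity, arXiv preprint (2009).
\bibitem{Guerra} F. Guerra, Commun. Math. Phys. {\bf 233}, 1 (2003).
\bibitem{Talagrand} M. Talagrand, Ann. Math. {\bf 163}, 221 (2006).
\bibitem{AC} A. Auffinger and W.-K. Chen, Ann. Probab. {\bf 45}, 4617 (2017).
\bibitem{Pan13} D. Panchenko, Ann. Math. {\bf 177}, 383 (2013).
\bibitem{AL} P. M. Aronow and P. Lopatto, Overlap structure of mixed even
$p$-spin models, arXiv:2609.17442.
\bibitem{Lopatto} P. Lopatto, Full replica symmetry breaking in the
Sherrington-Kirkpatrick model, arXiv:2607.11756.
\bibitem{Chen} H.-B. Chen, FRSB in the SK spin glass: convergence to
full-interval support at zero temperature, arXiv:2607.18032.
\bibitem{OAI} OpenAI, Full support of the zero-temperature
Sherrington-Kirkpatrick order parameter, preprint (2026),
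github.com/openai/math.
\bibitem{Chatterjee} S. Chatterjee, Disorder chaos and multiple valleys in
spin glasses, arXiv:0907.3381.
\bibitem{CHL} W.-K. Chen, M. Handschy and G. Lerman, On the energy landscape
of the mixed even $p$-spin model, arXiv:1609.04368.
\bibitem{Eldan} R. Eldan, A simple approach to chaos for $p$-spin models,
arXiv:2004.14885.
\bibitem{Montanari} A. Montanari, Optimization of the Sherrington-Kirkpatrick
Hamiltonian, Proc. FOCS (2019).
\bibitem{EMS} A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab.
{\bf 49}, 2922 (2021).
\bibitem{Subag} E. Subag, Following the ground-states of full-RSB spherical
spin glasses, arXiv:1812.04588.
\bibitem{KZ} F. Krzakala and L. Zdeborov\'a, Following Gibbs states
adiabatically, arXiv:0909.3820.
\bibitem{Sellke} M. Sellke, Tight low degree hardness for optimizing pure
spherical spin glasses, arXiv:2504.04632.
\bibitem{Mourrat} J.-C. Mourrat, Un-inverting the Parisi formula, arXiv
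preprint (2023).
\bibitem{Pan18} D. Panchenko, Free energy in the mixed $p$-spin models with
vector spins, Ann. Probab. {\bf 46}, 865 (2018).
\bibitem{FP} S. Franz and G. Parisi, J. Physique I {\bf 5}, 1401 (1995).
\bibitem{HS} B. Huang and M. Sellke, Tight Lipschitz hardness for optimizing
mean field spin glasses, Proc. FOCS (2022).
\bibitem{GK} D. Gamarnik and E. C. K{\i}z{\i}lda\u{g}, Algorithmic
obstructions in the random number partitioning problem, Ann. Appl. Probab.
{\bf 33} (2023).
\bibitem{GKPX} D. Gamarnik, E. C. K{\i}z{\i}lda\u{g}, W. Perkins and C. Xu,
Geometric barriers for stable and online algorithms for discrepancy
minimization, Proc. COLT (2023).
\bibitem{GB} C. Gerbelot and R. Berthier, Graph-based approximate message
passing iterations, arXiv:2109.11905.
\bibitem{Yang} G. Yang, Tensor programs III: neural matrix laws,
arXiv:2009.10685.
\bibitem{Roundy} R. Roundy, Management Science {\bf 31}, 1416 (1985).
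\bibitem{TB} C.-P. Teo and D. Bertsimas, Operations Research {\bf 49}, 599
(2001).
\end{thebibliography}

\end{document}
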